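\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Law}{\mathcal L}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\numberwithin{equation}{section}
\title{Short proofs for invariant subsets and invariable generation\\ under the Ewens law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The invariant sets of a permutation are governed by the subset sums of its
cycle lengths. Burnette recently proved two theorems about these sums under
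the Ewens law of parameter $\theta$. One concerns invariable generation of
$S_n$, and the other the probability of fixing a $k$-set. We give short,
self-contained proofs of both. They use no Fourier analysis, no coefficient
estimates for marked generating functions, and no theorem on the transitive
overgroups of a random permutation. The argument also decides the critical
cases that had remained open: for every $\theta<1/\log2$, the least number
of samples that invariably generate $S_n$ with positive limiting probability
is $\lfloor(1-\theta\log2)^{-1}\rfloor+1$.
\end{abstract}

\section{Introduction}

Call $k$ an \emph{invariant size} of a permutation if the permutation maps
some $k$-set onto itself, that is, if $k$ is the total length of some of its
cycles. Permutations \emph{invariably generate} $S_n$ if they generate it
whenever each is replaced by a conjugate. This fails if they share an
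invariant size strictly between $0$ and $n$, and it fails if all of them are
even. For random permutations other causes of failure are rare, so the
problem is essentially one about random subset sums.

The Ewens law of parameter $\theta>0$ gives a permutation in $S_n$ with $c$
cycles the probability $\theta^c/\theta^{\overline n}$, where
$\theta^{\overline n}=\theta(\theta+1)\cdots(\theta+n-1)$. Let $\pi_n$ have
this law. Let $I_{n,k}$ count its invariant $k$-sets, and let
$i_\theta(n,k)=\Pp(I_{n,k}>0)$. Throughout,
\[
 \mu=\theta\log2,\qquad \theta_c=\frac1{2\log2},\qquad
 \lambda_0=\frac1{\log2}.
\]

\subsection*{Main results}

A \emph{Poisson profile} contains $Z_j$ distinguishable copies of each length
$j\ge1$, where the $Z_j\sim\Pois(\theta/j)$ are independent. A
\emph{selection} is a finite, possibly empty, set of copies. The
\emph{sumset} $\Sigma$ is the set of total lengths of selections.

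Let $p_{0,m}(\theta)$ be the probability that $m$ independent sumsets share no
positive element. Let $G_{n,m}(\theta)$ be the probability that $m$
independent copies of $\pi_n$ invariably generate $S_n$. The thresholds
$s_\theta$ and $m_\theta$ are the least $m\ge1$ with $p_{0,m}(\theta)>0$ and
with $\liminf_nG_{n,m}(\theta)>0$, respectively. Each is $\infty$ if there is
no such $m$.

\begin{mainA}
Fix $\theta>0$ and $m\ge2$.
\begin{enumerate}
\item[(i)] If $m(1-\mu)>1$, then $p_{0,m}(\theta)>0$. If $m(1-\mu)\le1$, then
almost surely, for every $L$, the $m$ sumsets still have infinitely many
common elements when all lengths up to $L$ are removed from all the profiles.
\item[(ii)] $G_{n,m}(\theta)\to(1-2^{-m})p_{0,m}(\theta)$ as $n\to\infty$.
\item[(iii)] $s_\theta=m_\theta$. The common value is
$\lfloor(1-\mu)^{-1}\rfloor+1$ for $\theta<\lambda_0$ and $\infty$ for
$\theta\ge\lambda_0$. In particular it is $3$ at $\theta_c$.
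\item[(iv)] $G_{n,2}(\theta_c)\asymp(\log n)^{-1/2}$ as $n\to\infty$.
\end{enumerate}
\end{mainA}

This contains Theorem~A of Burnette \cite{bur}. It adds the cases
$m(1-\mu)=1$ with $m\ge3$, which are left open in \cite[Section~6]{bur}, and
so completes the answer to Question~1 of Brito, Fowler, Junge, and Levy
\cite{bfjl} for the Ewens law in large degree.

For the second theorem, take one selection from each of two independent
profiles, and write $s,s'$ for the totals. Let $W_\infty$ be the number of
such pairs with $s'=s$. For an integer $d\ge0$, let $W_d$ be $W_\infty$ plus
the number of pairs with $s'=s+d$. Put $c_d=\E(1/W_d)$ and
$D(\theta)=2\theta-\lambda_0+\lambda_0\log(\lambda_0/(2\theta))$. The following
is Theorem~B of \cite{bur}.

\begin{mainB}
Fix $\theta>0$. The estimates below are uniform for $1\le k\le n/2$, with
$d=n-2k$ and $A$ a fixed $k$-set.
\begin{enumerate}
\item[(i)] If $\theta<\theta_c$, then for some $\eta=\eta(\theta)>0$,
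\[
 \TV\bigl(\Law(I_{n,k}\mid A\text{ is invariant}),\Law(W_d)\bigr)\ll k^{-\eta},
 \qquad \frac{i_\theta(n,k)}{\E I_{n,k}}=c_d+O(k^{-\eta}).
\]
Almost surely $1\le W_d<\infty$ for $0\le d\le\infty$. Moreover
$\inf_dc_d>0$, $c_0=c_\infty/2$, and $c_d\to c_\infty$ as $d\to\infty$.
\item[(ii)] The order of $i_\theta(n,k)$ is given by Table~\ref{tab}. At
$\theta_c$ we have $i_{\theta_c}(n,k)/\E I_{n,k}\asymp(1+\log k)^{-1/2}$.
\end{enumerate}
\end{mainB}

\begin{table}[ht]
\centering
\caption{The five ranges. The third column defines $\Phi(b)$ for $b\ge1$. It
has the order shown in the last column when $2^b\asymp k$.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
$\theta$ & $\mu$ & $\Phi(b)$ & Order of $i_\theta(n,k)$\\
\midrule
$\theta<\theta_c$ & $\mu<1/2$ & $(e^\mu/2)^b$ & $k^{\theta-1}$\\
$\theta=\theta_c$ & $\mu=1/2$ & $(e^\mu/2)^b\,b^{-1/2}$ & $k^{\theta-1}(1+\log k)^{-1/2}$\\
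$\theta_c<\theta<\lambda_0$ & $1/2<\mu<1$ & $(\mu e^{1-\mu})^b\,b^{-3/2}$ & $k^{\theta-1-D(\theta)}(1+\log k)^{-3/2}$\\
$\theta=\lambda_0$ & $\mu=1$ & $b^{-1/2}$ & $(1+\log k)^{-1/2}$\\
$\theta>\lambda_0$ & $\mu>1$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

For uniform permutations, {\L}uczak and Pyber \cite{lp} showed that a bounded
number of samples suffices. Pemantle, Peres, and Rivin \cite{ppr} obtained
invariable transitivity from four. Eberhard, Ford, and Green \cite{efg2}
showed that four is the exact threshold for $S_n$. The extension to general
$\theta$ was begun in \cite{bfjl}, and \cite{bur} corrected and sharpened it.
The order of $i_1(n,k)$ was found in \cite{efg1} by the methods of Ford
\cite{ford}. Green and Sawhney \cite{gs} obtained an asymptotic formula for
its limit in $n$, working with Poisson random walks.

\subsection*{Outline of the proofs}

We cut a profile into bands whose lengths have order $2^v$ and whose
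numbers of copies are exactly independent $\Pois(\mu)$ variables. Once these
numbers are fixed, a copy in band $v$ takes a given length with probability
$O(2^{-v})$. This one bound turns the questions about subset sums into
questions about a random walk. All transfers to finite degree take place
inside the Feller coupling.

For Theorem~B, the invariant sets are the solutions of four linear equations,
and one union bound controls all four. The five orders in Table~\ref{tab} are
obtained together. The upper bound comes from the hitting time theorem, and
the lower bound from averaging over cyclic shifts.

For Theorem~A, we observe that when every sample has a suitable cycle of prime
length, the size of a block of imprimitivity is a common invariant size. So
imprimitive groups need no separate treatment. Common sums are then produced
by a single second moment argument, run at a record time of the walk. It
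covers the critical parameters and all larger ones.

Apart from textbook probability, we quote only the Feller coupling, the
hitting time theorem, Jordan's theorem, and Mertens' estimate. Borrowed ideas
are credited where they occur. Implied constants may depend on $\theta$ and
$m$.

\section{Cycle profiles and random walks}

\subsection{The Feller coupling}

Let $\xi_1,\xi_2,\dots$ be independent bits with
$\Pp(\xi_i=1)=\theta/(\theta+i-1)\asymp1/i$. Consecutive ones at positions
$i$ and $i+j$ form a \emph{gap} of length $j$ that \emph{ends} at $i+j$. We
use two facts from \cite{abt}. The gaps of the infinite word form a Poisson
profile. The gaps of the finite word $\xi_1\cdots\xi_n1$ are distributed as
the cycle lengths of $\pi_n$.

All our questions depend only on cycle types, so we realize $\pi_n$ in this
way. Its cycles are the \emph{inner} gaps, which are those of the infinite word
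that end by position $n$, together with one \emph{last cycle}. An invariant
set or its complement avoids the last cycle. Hence
\begin{equation}\label{eq:either}
 k\text{ is an invariant size of }\pi_n\quad\Longrightarrow\quad
 k\in\Sigma\ \text{ or }\ n-k\in\Sigma .
\end{equation}
Independence of the bits gives
\begin{align}
 \Pp(\xi_i=0\text{ for }s<i\le t)&\asymp(s/t)^\theta
   &&(1\le s\le t),\label{eq:zeros}\\
 \sum_{i>t-x}\ \sum_{1\le j\le x}\Pp(\xi_i=\xi_{i+j}=1)&\ll x/t
   &&(1\le x\le t/2).\label{eq:late}
\end{align}
The sum in \eqref{eq:late} bounds the probability that some gap of length at
most $x$ ends after position $t$.

\subsection{Bands}

Let $H_j=\sum_{i\le j}1/i$. Give each copy of length $j$ an independent
uniform mark in $(H_{j-1},H_j]$. (The same intervals appear in
\cite[Section~5]{efg1}.) The marks form a Poisson process of rate $\theta$ on
$(0,\infty)$. For $v\ge1$, \emph{band} $v$ consists of the copies with marks
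in $((v-1)\log2,\,v\log2]$. The bands are independent, and their sizes $B_v$,
which we call the \emph{counts}, have law $\Pois(\mu)$.

Since $\log(j+1)\le H_j\le1+\log j$, the lengths in band $v$ lie in
$(2^{v-3},2^v)$. For the first $b$ bands, write $J_b$ for the number of
copies, $T_b$ for their total length, and $\Sigma_b$ for their sumset. Thus
$T_b\le\sum_{v\le b}2^vB_v$ and $\E T_b\ll2^b$. A \emph{fair} selection from a
finite set of copies takes each independently with probability $1/2$.

\begin{lemma}[The highest band]\label{lem:band}
Condition on the counts, and let $t$ be an integer.
\begin{enumerate}
\item[(a)] Merge one or two profiles, attaching a sign to each profile, and
let $J_v$ refer to the merged profile. The probability that some selection
with highest band $v$ has signed total $t$ is $O(2^{J_v-v})$.
\item[(b)] Take two independent fair selections from bands $a+1,\dots,b$ of a
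profile. Let $\delta$ be the difference of their totals. Let $V$ be the
highest band in which they differ, with $V=a$ if they coincide. Then
$\Pp(V=v)\le2^{J_v-J_b}$, and $\Pp(\delta=t\mid V=v)\ll2^{-v}$ for $v>a$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the copies of each band in random order. Their marks are independent and
uniform, so a copy in band $v$ has length $j$ with probability at most
$1/(j\log2)\ll2^{-v}$. Consider a fixed signed sum of lengths that involves
such a copy. Revealing the other lengths first shows that it equals $t$ with
probability $O(2^{-v})$. In (a) there are at most $2^{J_v}$ selections. In
(b), $V=v$ requires agreement on the $J_b-J_v$ copies in bands $v+1,\dots,b$.
\end{proof}

We also use \emph{Poisson insertion}: $\E[Yf(Y)]=\lambda\,\E f(Y+1)$ for
$Y\sim\Pois(\lambda)$ and $f\ge0$.

\subsection{Two lemmas on walks}

Our walks start at $0$ and have independent, identically distributed steps.
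In this subsection the constants may depend on the step law and on $\eps$.

The first lemma adapts the cycle lemma of \cite{ford} and
\cite[Section~4]{efg1}, which treats $R_N=0$, to a free endpoint. Reciprocals
of such exponential sums were used to estimate persistence probabilities by
Molchan \cite{mol}.

\begin{lemma}[Cyclic shifts]\label{lem:cyclic}
If $R$ is a walk with $\E2^{R_1}<\infty$, then for $N\ge1$,
\[
 \E\Bigl[\Bigl(\sum_{i=0}^{N-1}2^{-R_i}\Bigr)^{-1}\Bigr]
 \gg\frac1N\,\E\bigl[|R_N|\min(1,2^{R_N})\bigr].
\]
\end{lemma}

\begin{proof}
Repeat the first $N$ steps periodically. Put $r=R_N$ and
$Y_j=\sum_{i=j}^{j+N-1}2^{-R_i}$. Then $Y_N=2^{-r}Y_0$ and
$Y_j-Y_{j+1}=(1-2^{-r})2^{-R_j}$. Since $x-1\ge\log x$,
\begin{align*}
 (2^{-r}-1)\sum_{j=0}^{N-1}\frac{2^{-R_j}}{Y_j}
   &=\sum_{j=0}^{N-1}\Bigl(\frac{Y_{j+1}}{Y_j}-1\Bigr)\ge-r\log2,\\
 (1-2^{-r})\sum_{j=0}^{N-1}\frac{2^{-R_j}}{Y_{j+1}}
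   &=\sum_{j=0}^{N-1}\Bigl(\frac{Y_j}{Y_{j+1}}-1\Bigr)\ge r\log2 .
\end{align*}
A cyclic shift of the steps by $j$ preserves their law and the value of $r$.
It turns $1/Y_0$ and $1/Y_1$ into the $j$th terms of the two sums on the left.
Use the first line when $r<0$ and the second when $r>0$. This gives
\[
 N\,\E(1/Y_0)\ge(\log2)\,\E[|r|2^r;\,r<0],\qquad
 N\,\E(1/Y_1)\ge(\log2)\,\E r^+ .
\]
Finally, $2^{R_1}Y_1$ is independent of $R_1$ and has the law of $Y_0$. So
$\E(1/Y_1)=\E2^{R_1}\cdot\E(1/Y_0)$.
\end{proof}

The second lemma is a standard consequence of time reversal
\cite[Section~XII.2]{feller}.

\begin{lemma}[Records]\label{lem:record}
Let $S$ be an integer-valued walk with mean zero and finite positive variance,
and let $\rho=\min\{u:S_u>0\}$. For $x>0$ and $\eps>0$,
\[
 \Pp(\rho>x)\ll x^{-1/2},\qquad
 \sum_{u\ge0}\E[2^{\eps S_u};\,\rho>u]<\infty .
\]
\end{lemma}

\begin{proof}
Let $F_u=\{S_1,\dots,S_u<0\}$. A fixed negative step followed by a path with
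$\rho>u$ realizes $F_{u+1}$. So it is enough to prove that
$\Pp(F_N)\ll N^{-1/2}$ and that $\sum_u\E[2^{\eps S_u};F_u]$ converges.

Reversing the first $u$ steps preserves $S_u$ and turns $F_u$ into the event
that $S_u$ is a strict record low. Record lows are distinct negative integers.
Hence $\sum_{u\ge1}\E[2^{\eps S_u};F_u]\le\sum_{a\ge1}2^{-\eps a}$. By the same
reasoning and Doob's inequality,
\[
 N\,\Pp(F_N)\le\sum_{u=1}^N\Pp(F_u)\le\E\max_{u\le N}|S_u|\ll\sqrt N.\qedhere
\]
\end{proof}

\section{Exchange counts and invariant sets}

\subsection{The conditional law}

The weight of a permutation that fixes $A$ factors over $A$ and $A^c$. Given
that $A$ is invariant, the two restrictions are therefore independent Ewens
permutations of degrees $k$ and $k+d$. Also
\begin{equation}\label{eq:bias}
 \E I_{n,k}=\binom nk\frac{\theta^{\overline k}\,\theta^{\overline{n-k}}}
   {\theta^{\overline n}}\asymp k^{\theta-1},\qquad
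 \frac{i_\theta(n,k)}{\E I_{n,k}}=\E(1/I_{n,k}\mid A\text{ is invariant}).
\end{equation}
The estimate uses $\theta^{\overline j}/j!\asymp j^{\theta-1}$. The last
identity, as in \cite{bur}, follows by summing
$\E[1/I_{n,k};\,A\text{ is invariant}]$ over all $k$-sets $A$.

\begin{proof}[Proof of Theorem~B(i)]
Let $\beta=\max_{0\le\eps\le1}\bigl(\eps-2\theta(2^\eps-1)\bigr)$. The
derivative at $\eps=0$ is $1-2\mu>0$, so $\beta>0$. In this proof $J_v$ and
$T_v$ refer to two merged profiles. At the maximizing $\eps$,
\[
 \E\min(1,2^{J_v-v})\le\E2^{\eps(J_v-v)}=2^{-\beta v}.
\]
Lemma~\ref{lem:band}(a) now gives, uniformly in the integer $t$ and for either
sign,
\begin{equation}\label{eq:tail}
 \Pp(\text{some pair of selections with }s'\pm s=t
 \text{ uses a band above }b)\ll2^{-\beta b}.
\end{equation}

Thus $1\le W_d\le2^{J_b+1}$ outside an event of probability
$O(2^{-\beta b})$, uniformly in $d\le\infty$. So the $W_d$ are almost surely
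finite and form a tight family, and $\inf_dc_d>0$. We have $c_0=c_\infty/2$
because $W_0=2W_\infty$. A solution of $s'-s=d$ within the first $b$ bands
requires $T_b\ge d$. Hence $\Pp(W_d\ne W_\infty)\ll2^{-\beta b}+2^b/d$ for
every $b$, which gives $c_d\to c_\infty$.

Now condition on $A$ being invariant, and realize the two restrictions by
independent Feller words. An invariant $k$-set $A'$ corresponds to a union of
cycles $A\setminus A'$ on the first side and a union of cycles
$A'\setminus A$ on the second side, of equal sizes. Whenever one of these
contains the last cycle of its side, replace it by its complement in that
side. We obtain two selections of inner gaps, with totals $s$ and $s'$.
According as we complemented on neither side, on both, on the first only, or
on the second only,
\begin{equation}\label{eq:four}
 s'-s=0,\qquad s'-s=d,\qquad s'+s=k,\qquad\text{or}\qquad s'+s=k+d .
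\end{equation}
The construction is reversible. So $I_{n,k}$ is the sum, over the four
equations, of the number of their solutions in inner gaps.

We may assume that $k$ is large. Choose $b$ with $2^b\asymp k^{1/(1+\beta)}$.
By \eqref{eq:late} and Markov's inequality, with probability $1-O(2^b/k)$ all
copies in the first $b$ bands are inner and $T_b<k$. By \eqref{eq:tail}, with
probability $1-O(2^{-\beta b})$ no solution of \eqref{eq:four} uses a higher
band. On both events the last two equations have no solution, and
$I_{n,k}=W_d$. This proves the total variation bound with
$\eta=\beta/(1+\beta)$. The estimate for the ratio follows from
\eqref{eq:bias}.
\end{proof}

\subsection{The expected size of a sumset}

\begin{proposition}\label{prop:size}
For every $\theta>0$ we have $\E|\Sigma_b|\asymp2^b\Phi(b)$ for $b\ge1$.
\end{proposition}

\begin{proof}
Read the counts downward from band $b$, and put $R_i=J_b-J_{b-i}-i$ for
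$0\le i\le b$. This is a walk with steps $\Pois(\mu)-1$. Continue it beyond
time $b$ with independent steps. Both bounds will be expressed through
\[
 g(N)=\E[|R_N|2^{R_N};\,R_N<0]=\sum_{a=1}^Na2^{-a}\,\Pp(\Pois(\mu N)=N-a).
\]
If $\mu>1/2$, the probability in this sum is at most
$\mu^{-a}\,\Pp(\Pois(\mu N)=N)$, with equality at $a=1$. Stirling's formula
then gives $g(N)\asymp(\mu e^{1-\mu})^NN^{-1/2}$. If $\mu\le1/2$, we use the
fact that the weight $2^{R_N}$ doubles the Poisson mean:
\[
 g(N)=(e^\mu/2)^N\,\E(N-\Pois(2\mu N))^+ .
\]
The last factor has order $N$ for $\mu<1/2$ and order $\sqrt N$ for $\mu=1/2$.
In summary,
\begin{equation}\label{eq:g}
 g(N)/N\asymp\Phi(N)\quad(\mu<1),\qquad g(N)/N\asymp N^{-3/2}\quad(\mu=1).
\end{equation}

\emph{Lower bound.} We begin as in \cite[Section~4]{efg1}. Given the lengths,
let $q$ be the probability that two independent fair selections from the first
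$b$ bands have equal totals. By Cauchy--Schwarz, $|\Sigma_b|\ge1/q$. By
Lemma~\ref{lem:band}(b),
\[
 \E(q\mid\text{counts})\ll\sum_{v=0}^b2^{J_v-J_b-v}=2^{-b}\sum_{i=0}^b2^{-R_i}.
\]
Jensen's inequality and Lemma~\ref{lem:cyclic}, with $N=b+1$, give
\[
 \E|\Sigma_b|\gg2^b\,\frac{g(N)+\E R_N^+}{N}.
\]
For $\mu<1$ apply \eqref{eq:g}. Otherwise $\E R_N^+$ has order $\sqrt N$ if
$\mu=1$ and order $N$ if $\mu>1$.

\emph{Upper bound.} Each copy at most doubles a sumset. So, as in
\cite[Section~5]{efg1}, for $0\le i\le b$,
\begin{equation}\label{eq:split}
 |\Sigma_b|\le2^{R_i+i}(1+T_{b-i})
 \le2^{b+R_i}\Bigl(1+\sum_{w\le b-i}2^{w-(b-i)}B_w\Bigr).
\end{equation}
Let $M=\min_{i\le b}R_i$, and let $\tau_a$ be the first time at which $R$
equals $-a$. The steps are at least $-1$, so the events
$\{\tau_a=i,\ M\ge-a\}$ with $a\ge0$ and $0\le i\le b$ partition the sample
space. If $w\le b-i$, increasing $B_w$ by one does not affect the event
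$\tau_a=i$, and it raises $M$ by at most one. Poisson insertion therefore
gives
\[
 \E[B_w;\,\tau_a=i,\ M\ge-a]\le\mu\,\Pp(\tau_a=i,\ M\ge-a-1).
\]
Apply \eqref{eq:split} on each event of the partition, and sum:
\[
 \E|\Sigma_b|\ll2^b\sum_{a\ge0}2^{-a}\,\Pp(M\in\{-a,-a-1\})\ll2^b\,\E2^M .
\]
This suffices for $\mu>1$. For $\mu\le1$ every $\tau_a$ is almost surely
finite. The hitting time theorem \cite{hk} states that an integer-valued walk
with steps at least $-1$ satisfies $\Pp(\tau_a=N)=(a/N)\,\Pp(R_N=-a)$ for
$a,N\ge1$. Hence
\[
 \E2^M=\sum_{a\ge1}2^{-a}\,\Pp(\tau_a>b)=\sum_{N>b}\frac{g(N)}N\ll\Phi(b).
\]
Here we used \eqref{eq:g} and the geometric decay of $\Phi$ when $\mu<1$.
\end{proof}

\subsection{Fixed-set probabilities}

The comparison of $i_\theta(n,k)$ with the density of a sumset is due to
Eberhard, Ford, and Green \cite[Proposition~1.3]{efg1} for $\theta=1$, and to
Burnette in general. The form we need follows quickly from the coupling. Note
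that $\Phi$ is nonincreasing and $\Phi(b+1)\asymp\Phi(b)$.

\begin{proof}[Proof of Theorem~B(ii)]
\emph{Upper bound.} Suppose that a selection has total $k$. Each of its copies,
of length $j$ say, leaves $k-j$ as a sum of the other copies, and these
lengths $j$ add up to $k$. So Poisson insertion gives
\[
 k\,\Pp(k\in\Sigma)\le\sum_{j\le k}j\cdot\frac\theta j\,\Pp(k-j\in\Sigma)
 =\theta\,\E|\Sigma\cap[0,k)|.
\]
With $b=\lceil\log_2k\rceil+2$, the right side is at most
$\theta\,\E|\Sigma_b|$. Thus $\Pp(k\in\Sigma)\ll\Phi(b)$. The same bound holds
for $\Pp(n-k\in\Sigma)$, since $n-k\ge k$ and $\Phi$ is nonincreasing. Now
\eqref{eq:either} gives $i_\theta(n,k)\ll\Phi(b)$.

\emph{Lower bound.} For bounded $k$ it is enough to require the first gap to
have length $k$. Let $k$ be large, put $t=\lfloor k/4\rfloor$, and let
$\Sigma^*\subset[0,t)$ be the sumset of the gaps that end by position $t$.
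Condition on the first $t$ bits. For $s\in\Sigma^*$, require that the next two
ones occur at positions $i$ and $i+k-s$ for some $i\in(t,2t]$. By
\eqref{eq:zeros} this has probability $\gg t/k^2\gg1/k$. These events are
disjoint for different $s$. Each gives an invariant $k$-set, because
$2t+k\le n$. Hence $i_\theta(n,k)\gg\E|\Sigma^*|/k$.

Let $f$ be the size of the sumset of all gaps of length at most $2^b$, where
$b$ is now to be chosen. Changing a bit from $0$ to $1$ replaces one gap by
two, and so multiplies $f$ by at most $4$. By independence of the bits,
\[
 \E[f;\,\xi_i=\xi_{i+j}=1]\le16\,\Pp(\xi_i=\xi_{i+j}=1)\,\E f .
\]
Choose $2^b\asymp k$ so small that the sum in \eqref{eq:late} with $x=2^b$ is
at most $1/32$. Then at most half of $\E f$ comes from words in which a gap of
length at most $2^b$ ends after $t$. For all other words $f\le|\Sigma^*|$. So
$\E|\Sigma^*|\ge\frac12\E f\ge\frac12\E|\Sigma_b|$, and
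Proposition~\ref{prop:size} gives $i_\theta(n,k)\gg\Phi(b)$.

The assertion about the ratio at $\theta_c$ follows from \eqref{eq:bias}.
\end{proof}

\section{Invariable generation and critical probabilities}

\subsection{A criterion for generation}

Call a permutation in $S_n$ \emph{good} if it has a cycle of prime length
$p\le n-3$ such that $p$ divides none of its other cycle lengths. A power of a
good permutation is a $p$-cycle. Jordan's theorem \cite[Theorem~3.3E]{dm}
states that a primitive subgroup of $S_n$ containing a $p$-cycle, with
$p\le n-3$ prime, contains $A_n$. Burnette applies this to one sample. We ask
that all the samples be good, and this gives primitivity as well.

\begin{lemma}\label{lem:group}
Good permutations invariably generate $S_n$ if and only if they have no common
invariant size in $(0,n)$ and at least one of them is odd.
\end{lemma}

\begin{proof}
Both conditions are clearly necessary. They are preserved by conjugation, so
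it remains to show that they imply generation. The generated group is
transitive, since the size of an orbit is a common invariant size.

Suppose that the group preserves a system of blocks of size $s$, where
$1<s<n$. Take any one of the permutations, with its distinguished $p$-cycle.
It permutes cyclically the blocks that meet this cycle, so their number
divides $p$. If there are $p$ such blocks, they contain $ps>p$ points, and
every cycle through these points has length divisible by $p$. This contradicts
goodness. So there is just one such block, and it is invariant. Thus $s$ is an
invariant size of every one of the permutations, a contradiction.

The group is therefore primitive. It contains $A_n$ by Jordan's theorem, and
it contains an odd element.
\end{proof}

\begin{lemma}\label{lem:good}
For large $n$, the probability that $\pi_n$ is not good is $O(\eps_n)$, where
\[
 \eps_n=\Bigl(\frac{\log\log n}{\log n}\Bigr)^\theta+\frac1{\log n}.
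\]
\end{lemma}

\begin{proof}
Put $y=(\log n)^2$ and $t=\lfloor\sqrt n\rfloor$. Mertens' estimate
$\sum_{p\le x}1/p=\log\log x+O(1)$ shows that the probability of having no gap
of prime length in $(y,n^{1/4}]$ is $O((\log\log n/\log n)^\theta)$. By
\eqref{eq:late}, with probability $1-O(n^{-1/4})$ all such gaps end by
position $t$. It remains to exclude other cycles whose length is a multiple of
such a prime.

The expected number of pairs of distinct gaps with lengths $p$ and $ap$, where
$p>y$ is prime and $a\le n$, is
$\sum_{p>y}\theta^2H_n/p^2\ll1/\log n$. This deals with the inner gaps.

By \eqref{eq:zeros}, with probability $1-O(n^{-\theta/2})$ there is a one in
$(t,n]$. Condition on the bits in $(t,n]$ when this happens. They determine
the length of the last cycle, which has at most $\log_2n$ prime factors. For
each such factor $p>y$, a gap of length $p$ ends by position $t$ with
probability at most $\E Z_p\le\theta/y$. The total is again $O(1/\log n)$.
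\end{proof}

Let $E_n$ be the event that $m$ independent samples have no common invariant
size in $(0,n)$. The two lemmas give, for every $\theta>0$,
\begin{equation}\label{eq:G}
 G_{n,m}(\theta)=\Pp(E_n,\ \text{some sample is odd})+O(\eps_n).
\end{equation}

\subsection{Common sums}

Superscripts $1,\dots,m$ will indicate the profile. The first proposition is a
form of the quenched first moment argument of \cite{ppr,efg2}.

\begin{proposition}\label{prop:finite}
Suppose that $1/m<\alpha<1-\mu$. There is an almost surely finite function $C$
of the counts such that
\begin{equation}\label{eq:quenched}
 \Pp(k\in\Sigma^i\mid\text{counts})\le Ck^{-\alpha}\qquad(k\ge1,\ 1\le i\le m).
\end{equation}
Moreover $p_{0,m}(\theta)>0$.
\end{proposition}

\begin{proof}
A selection with highest band $v$ has total at most $2^vJ_v$. By
Lemma~\ref{lem:band}(a),
\[
 \Pp(k\in\Sigma\mid\text{counts})\ll\sum_{v:\,2^vJ_v\ge k}2^{J_v-v}
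 \le k^{-\alpha}\sum_{v\ge1}J_v^\alpha\,2^{J_v-(1-\alpha)v}.
\]
The last series converges almost surely, since $J_v/v\to\mu<1-\alpha$. This
proves \eqref{eq:quenched}.

The profiles are independent given the counts, and $m\alpha>1$. So the
Borel--Cantelli lemma shows that there are almost surely finitely many common
sums. Choose $L$ such that, with positive probability, none exceeds $L$. On
that event, removing the lengths up to $L$ from the first profile leaves no
common positive sum. The profile after removal has the law of the original
conditioned on $Z_1=\dots=Z_L=0$, and this condition has positive probability.
\end{proof}

In the other direction we follow the plan of Maier and Tenenbaum \cite{mt} and
of \cite[Section~3]{efg2}: first spread out the differences of the totals,
then close them with one large copy in each profile. Lemma~\ref{lem:band}(b)
replaces the Fourier estimate. Stopping at a record time is what allows
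equality in the hypothesis.

\begin{proposition}\label{prop:infinite}
Suppose that $m\ge2$ and $m(1-\mu)\le1$. Almost surely, for every $a$, the $m$
profiles have a common positive sum that uses only bands above $a$.
\end{proposition}

\begin{proof}
By thinning the profiles we may assume that $\mu=1-1/m$. The events in
question decrease with $a$, and their intersection is a tail event for the
sequence of bands. By Kolmogorov's zero--one law, it suffices to bound their
probabilities below by a positive constant. Fix $a\ge1$. No constant below
depends on $a$.

The walk $S_v=\sum_iJ_v^i-(m-1)v$ has mean zero. Put $\sigma_0=a$, and let
$\sigma_{j+1}$ be the first time after $\sigma_j$ at which $S$ exceeds
$S_{\sigma_j}$. The pieces between these times are independent copies of the
walk run until the time $\rho$ of Lemma~\ref{lem:record}. Put $h=(m-1)a$ and
$b=\sigma_h$. Then
\begin{equation}\label{eq:ladder}
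 S_b-S_{\sigma_j}\ge h-j,\qquad b-\sigma_j\ge h-j\qquad(0\le j\le h).
\end{equation}
In profile $i$, take two independent fair selections from bands
$a+1,\dots,b$. Call their totals $X_i$ and $X_i'$, and put
$\delta_i=X_i-X_i'$. Define
\[
 Q=2^{(m-1)b}\,\Pp(\delta_1=\dots=\delta_m\mid\text{counts through band }b),
 \qquad U=\sum_{v=a+1}^b2^{v-b}\sum_iB_v^i .
\]

\emph{Bounds for $Q$ and $U$.} Let $v_i$ be the highest band in which the two
selections in profile $i$ differ, with $v_i=a$ if they coincide. Put
$u=\min_iv_i$. We apply Lemma~\ref{lem:band}(b). A given tuple $(v_i)$ has
probability at most $\prod_i2^{J^i_{v_i}-J^i_b}$. Given the tuple, reveal
$\delta_i$ for one index with $v_i=u$. If $u>a$, the other $m-1$ differences
all match it with probability $O(2^u\prod_i2^{-v_i})$. If $u=a$, this bound
holds after multiplication by $2^h$, which allows a factor $2^a$ for each of
the other indices. Put
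\[
 \Lambda_u=\prod_{i=1}^m\ \sum_{v\ge u}2^{J_v^i-J_u^i-(v-u)} .
\]
Summing over the tuples and then using \eqref{eq:ladder}, we get
\begin{align*}
 Q&\ll2^{h+S_a-S_b}\Lambda_a+\sum_{a<u\le b}2^{S_u-S_b}\Lambda_u\\
  &\le\Lambda_a+\Lambda_b+\sum_{j=0}^{h-1}2^{j-h}
     \sum_{\sigma_j\le u<\sigma_{j+1}}2^{S_u-S_{\sigma_j}}\Lambda_u .
\end{align*}
Since $\mu<1$, we can fix $\eps\in(0,1/4)$ with
$\kappa=\E2^{\eps(B_1-1)}<1$. Subadditivity of $x\mapsto x^\eps$ gives
$\E\Lambda_u^\eps\le(1-\kappa)^{-m}$ for each fixed $u$, and also at the
stopping time $b$. Moreover $\Lambda_u$ is independent of the counts through
band $u$. Hence, by Lemma~\ref{lem:record},
\[
 \E Q^\eps\ll1+\sum_{j=0}^{h-1}2^{\eps(j-h)}
   \sum_{u\ge0}\E[2^{\eps S_u};\,\rho>u]\ll1 .
\]

Let $N_j$ be the number of copies, in all profiles, in the bands
$\sigma_{j-1}<v\le\sigma_j$. By \eqref{eq:ladder},
$U\le\sum_{j=1}^h2^{j-h}N_j$. For $x\ge1$, Markov's inequality and
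Lemma~\ref{lem:record} give
\[
 \Pp(N_j>x)\le\Pp(\rho>\sqrt x)+(m-1)/\sqrt x\ll x^{-1/4}.
\]
So $\E U^\eps\ll1$ as well. We can therefore fix an integer $C\ge1$ such that
$\max(Q,U)\le C$ with probability at least $1/2$.

\emph{The second moment.} Condition on counts through band $b$ for which
$\max(Q,U)\le C$. Put $K=2^{b+1}C$, so that $X_i\le2^bU\le K/2$. Lengths above
$K$ belong to later bands, which the conditioning does not affect. With
probability $\gg1$, each profile has exactly one copy with length in $(K,2K]$.
Condition on this too. The lengths $y_1,\dots,y_m$ of these copies are
independent, and each has point masses $\asymp1/K$ throughout $(K,2K]$.

Given all the lengths, let $Y$ be the probability, over the fair selections,
that
\[
 X_1+y_1=\dots=X_m+y_m .
\]
Every integer in $(3K/2,2K]$ occurs as the common value with probability
$\gg K^{-m}$. Hence $\E Y\gg K^{1-m}$. Next, $Y^2$ is the probability that
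these equations hold for both $(X_i)$ and $(X_i')$. That forces
$\delta_1=\dots=\delta_m$, and it determines $y_1,\dots,y_{m-1}$ from $y_m$
and the $X_i$. Hence
\[
 \E Y^2\ll Q\,2^{-(m-1)b}K^{1-m}\ll K^{2-2m}.
\]
It follows that $\Pp(Y>0)\ge(\E Y)^2/\E Y^2\gg1$. When $Y>0$ there is a common
positive sum that uses only bands above $a$.
\end{proof}

\begin{proof}[Proof of Theorem~A(i)--(iii)]
Lengths in bands above $a$ exceed $2^{a-2}$, and so do their positive sums.
Thus Propositions~\ref{prop:finite} and~\ref{prop:infinite} give (i).

For (ii), realize the samples by $m$ independent Feller words. Let $E$ be the
event that their sumsets share no positive element. We claim that
$\Pp(E\mathbin{\triangle}E_n)\to0$. A common positive sum uses finitely many
gaps, all of which are inner for large $n$. So $\Pp(E_n\setminus E)\to0$. This
proves the claim if $m(1-\mu)\le1$, since then $\Pp(E)=0$.

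Suppose that $m(1-\mu)>1$. On $E\setminus E_n$ there is a common invariant
size $1\le k\le n/2$. By \eqref{eq:either}, each $\Sigma^i$ contains $k$ or
$n-k$, and at least one must contain $n-k$. So \eqref{eq:quenched} gives
\[
 \Pp(E\setminus E_n\mid\text{counts})
 \le m(2C)^m\sum_{1\le k\le n/2}k^{-(m-1)\alpha}(n-k)^{-\alpha}.
\]
Each term of the sum is at most $k^{-m\alpha}$ and tends to zero. So the right
side tends to zero almost surely, and bounded convergence proves the claim.

The sign of $\pi_n$ is $(-1)^{n-\xi_1-\dots-\xi_n}$. Given the first $t$ bits,
its mean has absolute value $\prod_{t<i\le n}|1-2\Pp(\xi_i=1)|$, which tends
to zero as $n\to\infty$. Consequently
\[
 \Pp(F,\ \text{all samples are even})\to2^{-m}\Pp(F)
\]
for every event $F$ that depends on finitely many bits. By approximation this
also holds for $F=E$. Now (ii) follows from \eqref{eq:G}.

A single profile almost surely has a positive sum, and a single permutation
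does not generate $S_n$ for $n\ge3$. So (iii) follows from (i) and (ii).
\end{proof}

\subsection{The first discontinuity}

Now let $\theta=\theta_c$ and $m=2$. Let $P_b$ be the probability that the
first $b$ bands of the two profiles have no common positive sum. Three devices
in this subsection are taken from \cite{bur}: merging the profiles, as in its
Lemma~3.1; emptying the first few bands; and completing the samples by long
cycles that fix the sign.

\begin{lemma}\label{lem:P}
We have $P_b\asymp b^{-1/2}$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Merge the first $b$ bands of the two profiles. Given the
merged copies, those of the first profile form a uniformly random subset. If
another subset has the same total, the two set differences give a common
positive sum. The number of subsets whose total is unique is at most the size
of the merged sumset. Writing the parameter of a profile as a subscript, we
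obtain
\[
 P_b\le\E_{2\theta}\bigl[2^{-J_b}|\Sigma_b|\bigr]
   =e^{-\mu b}\,\E_\theta|\Sigma_b|\asymp b^{-1/2}.
\]
The equality holds because the weight $2^{-J_b}$ halves the Poisson intensity.
The last step is Proposition~\ref{prop:size} with $\mu=1/2$.

\emph{Lower bound.} Let $S_v=J_v^1+J_v^2-v$, a walk with steps $\Pois(1)-1$,
and put $Z=\sum_{v=0}^b2^{S_v}$. Lemma~\ref{lem:cyclic} with $R=-S$ gives
$\E(1/Z)\gg b^{-1/2}$.

If $\max_{v\le b}S_v\le j$, then one of the first $j+1$ waiting times for a
strict record high exceeds $b/(j+1)$. By Lemma~\ref{lem:record} this has
probability $O((j+1)^{3/2}b^{-1/2})$. Summing against $2^{-j/2}$ gives
$\E Z^{-1/2}\ll b^{-1/2}$. Since $Z\ge1$, for a large constant $C$ we have
\[
 \Pp(Z\le C)\ge\E(1/Z)-C^{-1/2}\,\E Z^{-1/2}\gg b^{-1/2}.
\]

Require the first $a$ bands to be empty, which has probability $e^{-a}$.
Require also that the walk restarted at time $a$ satisfy $Z\le C$. Given such
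counts, Lemma~\ref{lem:band}(a) bounds the probability of a common positive
sum in the first $a+b$ bands by $O(2^{-a}C)$. For a large constant $a$ this is
at most $1/2$. Hence $P_b\ge P_{a+b}\gg b^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~A(iv)]
Take $b=\lfloor\frac12\log_2n\rfloor$. By \eqref{eq:late}, with probability
$1-O(n^{-1/2})$ all copies in the first $b$ bands are inner. A common positive
sum of inner gaps prevents invariable generation. So
$G_{n,2}(\theta_c)\le P_b+O(n^{-1/2})$, which is the upper bound.

For the lower bound take $t=\lfloor n/4\rfloor$ and $b=\lceil\log_2n\rceil$.
The gaps that end by position $t$ lie in the first $b$ bands. So with
probability at least $P_b$, those of the two words have no common positive
sum. Condition on the first $t$ bits of both words when this happens.

Require the second word to have no ones in $(t,n]$. Require the first word to
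have in $(t,n]$ either no ones or a single one lying in $(n/2,3n/4]$,
whichever makes the first sample odd. By \eqref{eq:zeros} these requirements
hold with probability $\gg1$.

The last cycle of the second sample is then longer than $n/2$. So every
invariant size $k\le n/2$ of that sample is a sum of gaps ending by $t$, and
$k<t$. In the first sample, every cycle other than the gaps ending by $t$ is
longer than $t$. Hence $E_n$ holds. By \eqref{eq:G},
\[
 G_{n,2}(\theta_c)\ge cP_b-O(\eps_n)
\]
for some $c>0$. Since $\theta_c>1/2$, we have $\eps_n=o((\log n)^{-1/2})$.
\end{proof}

\section{Comparison with the earlier proofs}

Table~\ref{tab:compare} lists the main components of the proofs in \cite{bur}
and what takes their place here. The first two rows also apply to the
treatment of $\theta=1$ in \cite{efg2}, which quotes the theorem of \cite{lp}
and integrates over a torus.

\begin{table}[ht]
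\centering\small
\caption{Components of the two proofs.}\label{tab:compare}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{.55\linewidth}p{.39\linewidth}@{}}
\toprule
In \cite{bur} & Here\\
\midrule
A theorem on the transitive overgroups of one sample, with three ranges for
the number of blocks & Lemmas~\ref{lem:group} and~\ref{lem:good}\\
A Fourier argument in the strict range, and a separate argument for two
profiles at $\theta_c$ & Proposition~\ref{prop:infinite}, which also covers
the higher jumps\\
Marked coefficient estimates in four overlap ranges & The union bound
\eqref{eq:tail}, applied to \eqref{eq:four}\\
Bridge estimates, changes of measure, and a separate proof for the ratio at
$\theta_c$ & Proposition~\ref{prop:size} and Lemma~\ref{lem:P}\\
Comparison of short Ewens and Poisson profiles, and a split at the largest
cycles & The bounds \eqref{eq:either}--\eqref{eq:late} and Poisson insertion\\
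\bottomrule
\end{tabular}
\end{table}

We have not reproved the results of \cite{bur} that lie outside its Theorems~A
and~B. These include the estimates for transitive overgroups of a single
permutation, the application to $2$-regular graphs, and the examples
concerning more general cycle laws.

\section{Further questions}

At $\mu=1-1/m$, Theorem~A shows that $G_{n,m}(\theta)\to0$, but it gives the
rate only for $m=2$. The walk in Proposition~\ref{prop:infinite} is centered
for every $m$. Is the order always $(\log n)^{-1/2}$? For $m=2$, does
$\sqrt{\log n}\,G_{n,2}(\theta_c)$ converge?

\section{Disclosure of AI use}

This paper was written by an AI system. Its proofs have not been refereed or
formally verified.

\end{document}
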